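# True complexity of polynomial progressions without nilsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kuca's theorem on the true complexity of three families of polynomial progressions in prime fields. It uses no nilsequences, no arithmetic regularity lemma and no equidistribution theory beyond Weyl's estimate.

## 1. Introduction

For $P_0=0,P_1,\dots,P_k\in\mathbb Z[y]$ and 1-bounded functions $f_j:\mathbb F_p\to\mathbb C$, put
$$\Lambda=\mathbb E_{x,y}\prod_{j=0}^k f_j(x+P_j(y)).$$
A seminorm *controls* the index $j$ if for every $\varepsilon>0$ there is $\delta>0$ such that $\|f_j\|\le\delta$ and $p>1/\delta$ imply $|\Lambda|\le\varepsilon$. The *true complexity* at $j$ is the least $s$ such that the Gowers norm $U^{s+1}$ controls $j$. Write $e(x)=e^{2\pi ix/p}$, and let $\|f\|_{u^3}$ be the largest correlation of $f$ with a quadratic phase $e(\alpha x^2+\beta x)$.

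The following statement contains Theorems 1.1–1.7 and 1.10 of [K1].

**Theorem (Kuca).** Let $Q,R\in\mathbb Z[y]$ have zero constant terms.

**(a)** If $1\le\deg Q<\deg R$, then $x,\ x+Q,\ x+R,\ x+Q+R$ has true complexity 1 at every index.

**(b)** If $1\le\deg Q<\frac12\deg R$, the same holds for $x,\ x+Q,\ x+2Q,\ x+R,\ x+2R$.

**(c)** If $2\le d\le m-1$, then $x,\ x+y,\dots,x+(m-1)y,\ x+y^d$ has true complexity $\lfloor (m-1)/d\rfloor$ at the last index. At the other indices it is $m-1$ if $d\mid m-1$, and $m-2$ otherwise.

**(d)** For $x,\ x+y,\ x+2y,\ x+y^2$, the norm $u^3$ controls the first three indices.

**(e)** In (a) and (b), replacing $Q(y)$ and $R(y)$ by independent variables changes $\Lambda$ by $o(1)$, uniformly in the $f_j$.

### Previous proofs

Kuca's proof uses the arithmetic regularity lemma [GT1, CS], which rests on the inverse theorem for the Gowers norms [GTZ, Sz]. It then applies the Green–Tao equidistribution theorem [GT2] to a Leibman nilmanifold computed for each family.

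Kuca later treated all homogeneous progressions [K2]. Leng made (a) quantitative [L1, L2]. Altman and Sawhney [AS] gave a streamlined, quantitative proof of (e), and hence of (a) and (b), valid for all transferable progressions. Each of these arguments passes to nilsequences and studies their equidistribution. The progressions in (c) and (d) are not homogeneous, and I know of no proof for them besides the original.

### What is new

We prove the whole theorem without that machinery, using two ideas.

1. **The chain rule (Proposition 5).** Composition with a polynomial $P$ of degree $d$ multiplies degree by $d$. The derivative of $\theta(P(y))$ is $P'(y)\theta'(P(y))$. In our setting a derivative is a frequency, so it lies in the field and we can divide by $P'(y)$. This gives (c) and (d).
2. **Dilations (Proposition 9).** The frequency of a quadratically structured function is nearly additive. Unless it is affine, this is incompatible with the multiplicative symmetries of monomials. So only genuine quadratic phases matter, which gives (a), (b) and (e).

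Like the original, the proof is qualitative. It does not recover the bounds of [L1, L2, AS].

Besides basic facts about Gowers norms and Loeb measure, we quote four standard results.

* **PET** ([P, Proposition 2.2], an iterated Cauchy–Schwarz argument). If the $P_j$ are distinct with zero constant terms, then *some* Gowers norm controls every index.
* **Weyl.** For a nonconstant polynomial $S$ over $\mathbb F_p$ of bounded degree in boundedly many variables, $\mathbb E\,e(S)=o(1)$.
* **Balog–Szemerédi–Gowers and Plünnecke** [TV]. If $\Gamma$ has at least $\delta|\Gamma|^3$ additive quadruples, then some $\Gamma'\subset\Gamma$ satisfies $|\Gamma'|\gg_\delta|\Gamma|$ and $|k\Gamma'-l\Gamma'|\ll_{\delta,k,l}|\Gamma|$ for all $k,l$.
* **Cauchy–Davenport** [TV]. If $E\subset\mathbb F_p$ has density at least $\delta$ and $p$ is large, then the $L$-fold sumset of $E-E$ is $\mathbb F_p$ for some $L=L(\delta)$.

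## 2. Setting

We argue with sequences of counterexamples. Fix primes $p\to\infty$ and a nonprincipal ultrafilter. The ultraproduct $K$ of the $\mathbb F_p$ is a field of characteristic zero. A *function* on $K^n$ is a uniformly bounded sequence of functions $\mathbb F_p^n\to\mathbb C$. A *map* is a sequence of maps $\mathbb F_p^n\to\mathbb F_p$. Averages are formed for each $p$, and numerical quantities are then replaced by their ultralimits. Control now means that $\|f_j\|=0$ implies $\Lambda=0$.

Limiting density extends to a probability measure on $K^n$, the Loeb measure. Every bounded measurable function agrees almost everywhere with a function in our sense. We take σ-algebras modulo null sets and call a set *large* if it has positive measure. Countable sets are null.

We use three routine operations.

**Fixing variables.** If $\mathbb E_{\omega,x}F_\omega(x)\ne0$, then $\mathbb E_xF_\omega(x)\neq0$ for a large set of $\omega$. So averaging over $\omega$ preserves orthogonality to a given function. It also preserves measurability for a σ-algebra $\mathcal B$: test $F=\mathbb E_\omega F_\omega$ against $F-\mathbb E(F|\mathcal B)$.

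**Duals.** Any average $\mathbb E_{x,y}f(x+P(y))H(x,y)$ equals $\langle f,\psi\rangle$ for a function $\psi$ independent of $f$. We call $\psi$ the *dual*.

**The box inequality.** For $y,y'\in K^N$, $J\subset[N]$ and $w\in\{0,1\}^J$, let $y^w$ be $y$ with $y_j$ replaced by $y_j'$ whenever $w_j=1$. Let $B$ be a product of functions, each independent of some $y_j$ with $j\in J$. Writing $\mathcal C$ for conjugation, Cauchy–Schwarz gives
$$\mathbb E\,FB\ne0\quad\Longrightarrow\quad\mathbb E_{y,y'}\prod_w\mathcal C^{|w|}F(y^w)>0 .$$

### The factors $Z_s$

Put $T_hf(x)=f(x+h)$, $\Delta_hf=f\cdot\overline{T_hf}$, and
$$\mathcal D_sf(x)=\mathbb E_{h\in K^s}\prod_{0\ne w\in\{0,1\}^s}\mathcal C^{|w|+1}f(x+w\cdot h).$$
Then $\langle f,\mathcal D_sf\rangle=\|f\|_{U^s}^{2^s}$.

As in [Sz, GoT], say that $f\in Z_s$ if $f(x_0+\dots+x_s)$ is measurable for the σ-algebra generated by functions of $s$ of the variables. Thus $Z_s$ consists of the functions measurable for a translation-invariant σ-algebra on $K$.

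Substituting $h_i=x_i'-x_i$ shows that $\mathcal D_{s+1}f\in Z_s$. Together with the box inequality, this gives
$$f\perp Z_s\iff\|f\|_{U^{s+1}}=0. \tag{1}$$
In particular $Z_{s-1}\subset Z_s$. Let $W_s=\{f\in Z_s:f\perp Z_{s-1}\}$. The projections onto $Z_s$ and $W_s$ preserve boundedness, being a conditional expectation and a difference of two. Since $\mathcal D_{s+1}f=\mathbb E_u\,T_uf\cdot\mathcal D_s\Delta_uf$ and $Z_{s-1}$ is an algebra,
$$\|f\|_{U^s}=0\quad\Longrightarrow\quad\mathcal D_{s+1}f\in W_s. \tag{2}$$

The next lemma is a form of the dual–difference interchange [PP]. In it, $y$ may be a tuple and the $P_j$ are arbitrary maps.

**Lemma 1 (differentiation).** Let $s\ge2$, $f_0\in W_s$ and $f_1,\dots,f_k\in Z_s$. Suppose that
$$\mathbb E\,b(y)H(x,y)\prod_j f_j(x+P_j(y))\ne0 .$$
Then there are $u\in K$, $f_0'\in W_{s-1}$ and $f_1',\dots,f_k'\in Z_{s-1}$ with
$$\mathbb E\,H(x,y)\overline{H(x+u,y)}\prod_j f'_j(x+P_j(y))\ne0 .$$

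*Proof.* For each $j$ in turn, let $\psi$ be the dual at $f_j$. Let $g_j\neq0$ be its projection onto $Z_s$, or onto $W_s$ if $j=0$. By (1) and (2),
$$\langle\mathcal D_{s+1}g_j,\psi\rangle=\langle\mathcal D_{s+1}g_j,g_j\rangle>0,$$
so we may replace $f_j$ by $\mathcal D_{s+1}g_j$.

Let $g^h$ denote the product in the definition of $\mathcal D_sg$. Then $\mathcal D_{s+1}g=\mathbb E_h\,a(h)g^h$ with $a$ bounded, and $\mathbb E_h\Delta_ug^h=\mathcal D_s\Delta_ug$. Expand each $\mathcal D_{s+1}g_j$ in this way and apply Cauchy–Schwarz, doubling only $x$. We obtain
$$\mathbb E_{u,x,y}\,H(x,y)\overline{H(x+u,y)}\prod_j(\mathcal D_s\Delta_ug_j)(x+P_j(y))>0 .$$
As $\|g_0\|_{U^s}=0$, we have $\|\Delta_ug_0\|_{U^{s-1}}=0$ for almost every $u$. Fix a suitable $u$ and apply (2). ∎

## 3. Almost periodic functions

In place of nilsequences we use a variant of Tao's uniformly almost periodic functions [T]. Let $\mathcal A_{0,n}$ consist of the constants $c$ with $|c|\le1$, and $\mathcal A_{1,n}$ of the functions $c\,e(\xi x)$ with $|c|\le1$. For $s\ge2$, let $\mathcal A_{s,0}$ consist of all 1-bounded functions, and put
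$$\mathcal A_{s,n+1}=\{\mathbb E_h\,c_h\cdot T_hg:\ c_h\in\mathcal A_{s-1,n},\ g\in\mathcal A_{s,n}\}.$$
These classes decrease with $n$. They are closed under translation, conjugation and multiplication by scalars of modulus at most 1.

**Lemma 2.** Let $s,n\ge1$. If $\|f\|_{U^{s+1}}>0$, then $\langle f,g\rangle\ne0$ for some $g\in\mathcal A_{s,n}$.

*Proof.* For 1-bounded $f$ on $\mathbb F_p$, we find $g$ with $\langle f,g\rangle\ge\|f\|_{U^{s+1}}^{C}$, where $C=C(s,n)$. For $s=1$, use $\|f\|_{U^2}^2\le\|\hat f\|_\infty$.

For $s\ge2$, choose by induction $c_h\in\mathcal A_{s-1,n}$ with $\langle\Delta_hf,c_h\rangle\ge\|\Delta_hf\|_{U^s}^C$, where we may assume $C\ge2^s$. The operator $\kappa=\mathbb E_hc_hT_h$ satisfies $\langle f,\kappa f\rangle\ge\|f\|_{U^{s+1}}^{2C}$. Its adjoint has the same form, so $g=(\kappa\kappa^*)^nf$ lies in $\mathcal A_{s,n}$. By the spectral theorem and Jensen's inequality,
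$$\langle f,g\rangle\ge\|\kappa^*f\|_2^{2n}\ge\langle f,\kappa f\rangle^{2n}.\qquad∎$$

By (1) and Lemma 2 applied to the dual, **a function $f\in Z_s$ in a nonzero average can be replaced by an element of $\mathcal A_{s,n}$, keeping the average nonzero.** This is the "stashing" of [M]. We always take $n$ large enough for the expansions that follow, and often omit it.

**Lemma 3 (expansion).** If $g\in\mathcal A_{s,n+n'}$, then for all $v,z_1,\dots,z_n$,
$$g(v+z_1+\dots+z_n)=\mathbb E_\omega\prod_{I\subset[n],\ |I|\le s}c^\omega_{I,z_I}(v),$$
where $c^\omega_{I,z_I}\in\mathcal A_{s-|I|,n'}$ depends on $z$ only through $z_I=(z_i)_{i\in I}$.

*Proof.* If $g=\mathbb E_hc_hT_hg'$, then substituting $h=\omega-z$ gives
$$g(v+z)=\mathbb E_\omega\,c_{\omega-z}(v+z)\,g'(v+\omega). \tag{3}$$
Together with $e(\xi(v+z))=e(\xi z)e(\xi v)$, this is the case $n=1$. Introduce the $z_i$ one at a time, applying this case to each factor with a new averaging variable. ∎

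The identity holds at every point, so we may take the $z_i$ to be the monomials of a polynomial. We call this *expanding in monomials*. Each resulting factor involves at most $s$ of them.

## 4. The chain rule

For a tuple $y$, write $\ell=\sum_iy_i$. A map $\Phi:K^N\to K$ has *order $\le r$* on a set if it agrees there with a sum of maps, each depending on at most $r$ variables.

**Lemma 4.** Let $1\le r\le N$, let $\Phi$ have order $\le r$ on $K^N$, and let $E\subset K^N$ be large. Then $\Phi$ has order $<r$ on a large subset of $E$ in each of the following cases.

(i) For some functions $b,b_I$,
$$\mathbb E_{y,t}\,1_E(y)b(y)\,e(t\Phi(y))\prod_{|I|<r}b_I(t,y_I)\ne0 .$$

(ii) The map $q(\ell)\Phi$ has order $<r+a$ on $E$, where $q$ is a nonzero integer polynomial of degree $a$ and $N\ge2(r+a)$.

*Proof.* Write $\Phi=\sum_{|J|=r}\Phi_J(y_J)$. For $|J|=r$, put
$$\partial_J\Phi(y,y')=\sum_{w\in\{0,1\}^J}(-1)^{|w|}\Phi(y^w).$$
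Only $\Phi_J$ contributes to this sum. So for fixed $y'$, the map $\Phi_J$ has order $<r$ on the set where $\partial_J\Phi=0$.

(i) Let $\tau(y)=\mathbb E_t\,e(t\Phi)\prod b_I$, and shrink $E$ to a large set on which $|\tau|$ is bounded below. For any large $E'\subset E$, the average in (i) is positive when $1_Eb$ is replaced by $1_{E'}\bar\tau$. The box inequality in the variables $y_J$ removes the $b_I$. Averaging in $t$ then produces the indicator of $\partial_J\Phi=0$. Fixing $y'$, we find that $\Phi_J$ has order $<r$ on a large subset of $E'$. Do this for each $J$ in turn.

(ii) By the box inequality, a large set of pairs $(y,y')$ have all $2^N$ points $y^w$ in $E$ and all $h_i=y_i'-y_i$ nonzero. On such a box every map is a unique multilinear polynomial in the variables $X_i=h_iw_i$, of degree at most its order. Let $\alpha(I)$, for $|I|=r$, be the degree $r$ coefficients of $\Phi$.

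Since $X_i^2=h_iX_i$, multiplication by $\ell$ acts on top-degree coefficients by the operator
$$U\alpha(J)=\sum_{j\in J}\alpha(J\setminus\{j\}).$$
The hypothesis therefore gives $U^a\alpha=0$. On functions of $k$-element sets, a direct count gives $U^*U-UU^*=(N-2k)\,\mathrm{Id}$. So for $k<N/2$ the operator $U$ is injective over $\mathbb Q$, and hence over $K$. (This argument is classical; see [St, Chapter 4].) Thus $\alpha=0$, which says that every $\partial_J\Phi$ vanishes. Now fix $y'$. ∎

**Proposition 5.** Let $P\in\mathbb Z[y]$ have degree $d\ge1$, and let $s\ge1$, $N\ge2sd$ and $f\in W_s$. Then $f(x+P(y_1+\dots+y_N))$ is orthogonal to every product $H=\prod_{|I|<sd}b_I(x,y_I)$.

*Proof.* Suppose not. If $s=1$, then $\mathbb Ef=0$. Applying Lemma 2 to the dual minus its mean, we may replace $f$ by $e(\xi x)$ with $\xi\neq0$. The box inequality then gives $\mathbb E\,e\big(c\prod_{i\le d}(y_i-y_i')\big)>0$ with $c\ne0$, contradicting Weyl.

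Now let $s\ge2$, assume the result for $s-1$, and put $r=(s-1)d$. Call the last variable $t$ and the others $y$, with sum $\ell$. Put $\rho=P(\ell+t)-P(\ell)$. Substituting $v=x+\rho$, our assumption becomes $\langle F,G\rangle\ne0$, where
$$F(v,y)=f(v+P(\ell)),\qquad G(v,y)=\mathbb E_tH(v-\rho,y,t).$$
Let $\mathcal B$ be the σ-algebra generated by the functions of $y$ alone and the functions of $v$ and fewer than $r$ of the $y_i$. Lemma 1 and the inductive hypothesis give $\mathbb E(F|\mathcal B)=0$. Hence $\langle F,G'\rangle\ne0$ for $G'=G-\mathbb E(G|\mathcal B)$.

In this inner product, replace $f$ by an element of $\mathcal A_s$, expand in the monomials $z_i$ of $P(\ell)$, and fix $\omega$. The factors with $|I|=s$ are constant in $v$, and those with $|I|=s-1$ are multiples of characters. So we obtain $\langle\Theta,G'\rangle\ne0$, where
$$\Theta(v,y)=b(y)\,e(v\Phi(y))\prod_{|I|\le s-2}c_{I,z_I}(v),\qquad c_{I,z_I}\in\mathcal A_{s-|I|},$$
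and $\Phi$ has order $\le r$. Each $c_{I,z_I}$ here involves fewer than $r$ of the $y_i$.

Take a maximal family of disjoint large sets on each of which $\Phi$ has order $<r$. It is countable. Let $E$ be the complement of its union. Then $(1-1_E)\Theta$ is $\mathcal B$-measurable, so $\langle1_E\Theta,G'\rangle\ne0$. By maximality and Lemma 4(i), $\mathbb E(1_E\Theta|\mathcal B)=0$. Therefore
$$0\ne\langle1_E\Theta,G\rangle=\mathbb E_{x,y,t}\,1_E(y)\,\Theta(x+\rho,y)\,\overline{H(x,y,t)}.$$

Fix $x$. Call a factor *harmless* if it is independent of $t$ or involves at most $sd-2$ of the $y_i$.

* All factors of $H$ are harmless.
* Each monomial of $\rho$ involves at most $d-1$ of the $y_i$. Expanding $c_{I,z_I}(x+\rho)$ in these monomials gives factors involving at most $|I|d+(s-|I|)(d-1)\le sd-2$ of the $y_i$. These are harmless.
* Each monomial of $\rho-tP'(\ell)$ involves at most $d-2$ of the $y_i$. So $e((x+\rho)\Phi)$ is $e(tP'(\ell)\Phi)$ times harmless factors.

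The map $P'(\ell)\Phi$ has order $\le sd-1$. By Lemma 4(i), it has order $<sd-1$ on a large subset of $E$. By Lemma 4(ii), $\Phi$ has order $<r$ on a large subset of $E$. This contradicts maximality. ∎

## 5. Upper bounds in (c) and (d)

In this section $\Lambda=\mathbb E\,f_m(x+y^d)\prod_{i<m}f_i(x+iy)$ and $s_0=\lfloor(m-1)/d\rfloor\geq 1$.

**Lemma 6.** Suppose that $\Lambda\ne0$ and $f_m\in Z_s$ with $s\ge1$. Put $r=m-1$ if $sd<m-1$, and $r=\max(m,sd)$ otherwise. Then $\|f_i\|_{U^r}>0$ for every $i<m$.

*Proof.* We may take $f_m\in\mathcal A_s$. Introduce $r$ new variables: one variable $y_j$ for each $0\le j<m$ with $j\ne i$, and $r-m+1$ variables $x_l$. Substitute
$$x\mapsto x-\sum_j jy_j+\sum_l x_l,\qquad y\mapsto y+\sum_j y_j,$$
and fix the old $x,y$. For $j\ne i,m$, the factor $f_j$ is independent of $y_j$. The argument of $f_i$ contains every new variable with a nonzero coefficient.

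Expand $f_m$ in monomials. No resulting factor involves all $r$ variables. This is clear if $r>sd$. If $r=sd$, then $x_1$ exists, and a factor involving it involves at most $1+(s-1)d<r$ variables. The box inequality finishes the proof. ∎

**The last index.** Suppose that $\Lambda\ne0$ and $f_m\perp Z_{s_0}$. By PET, we may replace $f_m$ by its projection onto some $W_s$ with $s>s_0$. Then $sd\ge m$.

For $i<m$, the average stays nonzero if $f_i$ is replaced by its dual $\psi$, so $\|\psi\|_{U^{sd}}>0$ by Lemma 6. By Lemma 2, we may therefore replace each $f_i$ in turn by an element of $\mathcal A_{sd-1}$. Substitute $y=y_1+\dots+y_{2sd}$ and expand these functions using Lemma 3 with $v=x$. The result contradicts Proposition 5. So $U^{s_0+1}$ controls the last index.

**The other indices.** We may now replace $f_m$ by its projection onto $Z_{s_0}$. Lemma 6 gives control by $U^m$ if $d\mid m-1$, and by $U^{m-1}$ otherwise.

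**Proof of (d).** Here $s_0=1$, so if $\Lambda\neq0$ we may take $f_3(x)=e(\xi x)$. Since
$$x+y^2=(\tfrac12x^2+x)-(x+y)^2+\tfrac12(x+2y)^2,$$
$\Lambda$ becomes the three-term progression average of $f_0,f_1,f_2$, each multiplied by a quadratic phase. Such an average is bounded by the largest Fourier coefficient of any one of its three functions. So $\|f_i\|_{u^3}>0$ for $i=0,1,2$. ∎

## 6. Dilations

Let $\phi:K\to K$ be a map and $A\subset K$. The *defect* of a relation $\sum_{l\le L}(a_l-a_l')=0$ in $A$ is $\sum_{l\le L}(\phi(a_l)-\phi(a_l'))$. Let $D_L$ be the set of these defects. Call $\phi$ *wild* on $A$ if every $D_L$ is finite but $\phi$ is affine on no large subset of $A$.

The next lemma is the opening step of Gowers's argument in [G].

**Lemma 7.** Suppose that $\|f\|_{U^3}>0$ and $\|f\|_{u^3}=0$. Then $\langle f,\kappa f\rangle>0$ for an operator $\kappa=\mathbb E_h\,b(h)e(\phi(h)x)T_h$, where $|b|=1_A$ and $\phi$ is wild on $A$.

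*Proof.* There are $\delta>0$, a large set $A$ and a map $\phi$ with $|\widehat{\Delta_hf}(\phi(h))|\ge\delta$ on $A$. Choosing the phases of $b$ makes $\langle f,\kappa f\rangle>0$, and this persists on passing to a large subset of $A$.

Work in $\mathbb F_p$, and let $\Gamma$ be the graph of $\phi$ on $A$. The operator $e(\xi x)T_h$ has trace zero unless $h=\xi=0$. So
$$1\ll\|\kappa\|^4\le\operatorname{tr}\big((\kappa\kappa^*)^2\big)\le p^{-3}\,\#\{\text{additive quadruples in }\Gamma\}.$$
By Balog–Szemerédi–Gowers and Plünnecke, after shrinking $A$ we have
$$|A|\,|D_L|\le|(L+1)\Gamma-L\Gamma|\ll_Lp.$$
Thus every $D_L$ is finite.

Finally, for any $\alpha,\beta$, put $f'=f\cdot e(-\alpha x^2)$. Parseval gives
$$\mathbb E_h|\widehat{\Delta_hf}(\beta-2\alpha h)|^2=\sum_\xi|\widehat{f'}(\xi+\beta)|^2|\widehat{f'}(\xi)|^2\le\|f\|_{u^3}^2\|f\|_2^2.$$
The right side has limit zero, so $\phi$ is affine on no large subset of $A$. ∎

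**Lemma 8.** Let $\phi$ be wild on $A$, and let $(i,j)\in\mathbb Z^2\setminus\{0\}$. For all but countably many $\lambda\in K^\times$, the map $\phi_\lambda(z)=\lambda^j\phi(\lambda^iz)-\phi(z)$ is wild on $A\cap\lambda^{-i}A$.

*Proof.* The defects of $\phi_\lambda$ lie in the finite sets $\lambda^jD_L-D_L$. Suppose that $\phi_\lambda$ is affine on a large set $E\subset A\cap\lambda^{-i}A$. By Cauchy–Davenport, for some $L$ every element of $K$ has the form $\sum_{l\le L}(z_l-z_l')$ with $z_l,z_l'\in E$.

*Case $j\ne0$.* Some relation in $E$ has nonzero $\phi$-defect $\sigma$. Otherwise
$$\sum_{l\le L}(z_l-z_l')\longmapsto\sum_{l\le L}(\phi(z_l)-\phi(z_l'))$$
would be well defined and additive. Additive maps on $\mathbb F_p$ are linear, so $\phi$ would be affine on $E$.

Let $\sigma'$ be the $\phi$-defect of this relation dilated by $\lambda^i$. Since $\phi_\lambda$ is affine on $E$, we have $\lambda^j\sigma'=\sigma\neq0$. Both defects lie in the countable set $\bigcup_nD_n$, which leaves countably many choices of $\lambda$.

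*Case $j=0$.* We may assume $\lambda^i\ne1$. Write $\phi(\lambda^iz)-\phi(z)=\alpha(\lambda^i-1)z+\beta$ on $E$. For $a,a'\in A$, write $a-a'=(\lambda^i-1)\sum_{l\le L}(z_l-z_l')$. This is a relation in $A$, and it shows that
$$\phi(a)-\phi(a')-\alpha(a-a')\in D_{2L+1}.$$
So $\phi(a)-\alpha a$ takes finitely many values on $A$, and is constant on a large subset. This contradicts wildness. ∎

The quadratic phases form a group and are orthonormal. Let $\mathcal Q\subset Z_2$ consist of the functions in their closed span. Projection onto $\mathcal Q$ is a conditional expectation.

**Proposition 9.** Let $k\ge1$, and let $P_0,\dots,P_k\in\mathbb Z[y]$ be distinct with zero constant terms. Suppose that $d=\deg P_k\ge\deg P_{k-1}$ and that $\deg P_j<d$ for $j<k-1$. If $f_0,\dots,f_k\in Z_2$ and $f_k\perp\mathcal Q$, then for every $S\in K[x,y]$,
$$\mathbb E\,e(S(x,y))\prod_jf_j(x+P_j(y))=0 .$$

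*Proof.* Suppose not. Replace $f_0,\dots,f_{k-1}$ by elements of $\mathcal A_2$. Let $\psi$ be the dual at $f_k$, and put $f=\mathbb E(\psi|Z_2)-\mathbb E(\psi|\mathcal Q)\ne0$. Take $\kappa$ from Lemma 7 and put $g=(\kappa\kappa^*)^nf$ with $n$ large.

Translation, multiplication by characters and averaging all preserve $Z_2$ and $\mathcal Q^\perp$. So $\langle g,\psi\rangle=\langle g,f\rangle>0$. After rescaling, we may therefore take $f_k=\kappa g'$ with $g'\in\mathcal A_2$.

*Isolating one factor.* Substitute $y=u+v+t$ and $x\mapsto x-P_{k-1}(t)$, and fix $x$. Let $z=cuv^{d-1}$, with $c\ne0$, be the term of this shape in $P_k(u+v+t)$. The monomial $uv^{d-1}$ does not occur in the argument of $f_j$ for $j<k-1$. No pure power of $t$ occurs in the argument of $f_{k-1}$. In the argument of $f_k$, the pure powers of $t$ sum to the nonconstant polynomial $V(t)=P_k(t)-P_{k-1}(t)$.

Apply (3) to split off $z$ from the argument of $f_k$. Then expand $g'$, the other $f_j$ and the phases in monomials, and fix all auxiliary variables. Renaming $b(\omega-z)$ and $\phi(\omega-z)$ as $b(z)$ and $\phi(z)$, we obtain
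$$\mathbb E_{u,v,t}\,\beta(z,t)\prod_lB_l(u,v,t)\ne0,\qquad\beta(z,t)=b(z)\,e(\phi(z)V(t)). \tag{4}$$
Each $B_l$ depends either on a single monomial, or on a pair of monomials of degree at most $d$ that is not of the form $\{uv^{d-1},t^a\}$.

Let $\Pi$ be the plane spanned by $(1,d-1,0)$ and $(0,0,1)$. The only monomials of degree at most $d$ with exponent vector in $\Pi$ are $uv^{d-1}$ and the powers of $t$. Hence the span of the exponent vectors of $B_l$ does not contain $\Pi$. Choose $(n_1,n_2,n_3)\in\mathbb Z^3$ orthogonal to those vectors but not to $\Pi$. The dilations
$$\sigma_\lambda(u,v,t)=(\lambda^{n_1}u,\lambda^{n_2}v,\lambda^{n_3}t)$$
preserve $B_l$, and they send $(z,t)$ to $(\lambda^iz,\lambda^jt)$ with $(i,j)\ne(0,0)$.

*Removing the other factors.* Call $\beta$ a *wild phase* if
$$\beta(z,t)=b(z)\,e\big(\phi_1(z)t+\dots+\phi_a(z)t^a\big),$$
where $a\ge1$ and $\phi_a$ is wild on the support of $b$. The function $\beta$ in (4) is one.

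Write the integrand of (4) as $FB_l$. Since $B_l$ is invariant under the $\sigma_\lambda$, Cauchy–Schwarz gives
$$\mathbb E_\lambda\langle F\circ\sigma_\lambda,F\rangle=\|\mathbb E_\lambda F\circ\sigma_\lambda\|_2^2>0.$$
By Lemma 8, $\beta(\lambda^iz,\lambda^jt)\overline{\beta(z,t)}$ is a wild phase for almost every $\lambda$. Fixing $\lambda$ gives a nonzero average of the same form, with a new wild phase and without $B_l$. The remaining factors depend on the same monomials as before.

After removing every $B_l$, we have a wild phase with nonzero mean. But $(z,t)$ is uniformly distributed, and $\phi_a\ne0$ almost everywhere on the support of $b$. This contradicts Weyl. ∎

## 7. Completion of the proof

**Upper bounds in (a) and (b).** Suppose that $\Lambda\ne0$ and that some $f_j$ is orthogonal to $Z_1$. By PET, we may replace each function by its projection onto one of $Z_1,W_2,W_3,\dots$. Then for some $s\ge2$, all the functions lie in $Z_s$ and one of them, say $f_i$, lies in $W_s$. Repeated use of Lemma 1 reduces to $s=2$.

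Work from the last index to the first. By Proposition 9, we may replace $f_j$ by its projection onto $\mathcal Q$, and then by a single phase $e(\alpha_jx^2+\beta_jx)$ occurring in that projection. We absorb this phase into $e(S)$ and continue. For $j=0$ the same replacement is valid, as one sees by fixing $y$, because $S$ has degree at most 2 in $x$. Since $f_i\perp Z_1$, we have $\alpha_i\ne0$.

By Weyl, $\sum_j\big(\alpha_j(x+P_j)^2+\beta_j(x+P_j)\big)$ is constant. Comparing powers of $x$ gives
$$\sum\alpha_j=0,\qquad\sum\alpha_jP_j=0,\qquad\sum\alpha_jP_j^2\in\operatorname{span}(Q,R).$$
In (a), this says that $\alpha=(c,-c,-c,c)$ with $cQR\in\operatorname{span}(Q,R)$. In (b), it says that $\alpha=(c+c',-2c,c,-2c',c')$ with $cQ^2+c'R^2\in\operatorname{span}(Q,R)$. Comparing degrees gives $\alpha=0$ in both cases, a contradiction.

**Proof of (e).** In each of the two linear systems, given any one form, the others split into two classes, neither of whose spans contains it. So $U^2$ controls the linear average by the box inequality. It therefore controls the difference between that average and $\Lambda$.

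If the difference is nonzero, we may thus replace each $f_j$ by a character $e(\xi_jx)$. But $Q$ and $R$ are linearly independent, so both averages equal 1 if $\sum\xi_j(x+P_j)=0$, and both vanish otherwise. This is a contradiction.

**Lower bounds.** We argue as in [K1]. Given a polynomial identity $\sum_jq_j(x+P_j(y))=0$, the functions $f_j=e(q_j)$ give $\Lambda=1$. By Weyl, $\|f_j\|_{U^r}=0$ for $1\le r\le\deg q_j$. So the true complexity at $j$ is at least $\deg q_j$.

For (a) and (b), use the linear identities with coefficients $(1,-1,-1,1)$ and $(2,-2,1,-2,1)$.

For (c), the identity $\sum_{i<m}(-1)^i\binom{m-1}{i}(x+iy)^{m-2}=0$ gives the bound $m-2$ at each $i<m$. By the Vandermonde determinant, every polynomial in $x,y$ of degree at most $m-1$ has the form $\sum_{i<m}q_i(x+iy)$ with $\deg q_i\le m-1$. Applying this to $(x+y^d)^{s_0}$ gives the bound $s_0$ at the last index.

If $d\mid m-1$, the top-degree part of $(x+y^d)^{s_0}$ is $y^{m-1}$. In the basis $(x+iy)^{m-1}$, $i<m$, its coefficients are proportional to $(-1)^i\binom{m-1}{i}$. So every $q_i$ has degree $m-1$. This completes the proof of the theorem. ∎

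**Remark.** The main tool of [K1], its equidistribution Theorem 1.8, was not needed above, but it can be recovered from (e). Let $g$ be a $p$-periodic, $A$-irrational polynomial sequence on a nontrivial nilmanifold of complexity $M$, with $g(0)=1$. Periodicity forces $A\le p^M$, so $p\to\infty$ as $A\to\infty$. Apply (e) to functions $F_j(g(n)\Gamma)$ and use Stone–Weierstrass. This shows that $g$ has asymptotically the same distribution along the progression as along the associated translation-invariant linear system. The latter is given by the linear counting lemma [CS, Theorem 4.1].
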